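\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Euc}{Euc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\tilde}{\widetilde}

\title{Vertex-redundant rigidity and global rigidity under arbitrary symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaszanitzky, Kir\'aly and Schulze proved that, subject to a rank condition, a generic periodic framework with a fixed lattice is globally rigid if it is vertex-redundantly rigid. They asked whether this extends to flexible lattices and to point groups. We answer the question for every finitely generated symmetry group and every semialgebraic family of its representations, and we describe all equivalent realisations. For a non-trivial symmetry in $\R^d$, $d\geq2$, the result needs $d+1$ vertex orbits, and this is best possible for $d\geq3$. For fixed and fully flexible lattices no such bound is needed.

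As applications, we characterise the globally rigid generic body-bar frameworks for all point groups and space groups, with fixed or flexible lattice. We also characterise the rigid generic symmetric body-hinge frameworks and, for fixed lattices and $d\geq3$, the globally rigid ones.
\end{abstract}

\section{Introduction}

Place the vertices of a graph $G$ at points $p(v)\in\R^d$ and regard each edge as a bar of fixed length. The resulting bar-joint framework is \emph{rigid} if all nearby frameworks with the same bar lengths are congruent to it. It is \emph{globally rigid} if this holds for all frameworks in $\R^d$ with these bar lengths. For generic $p$ both properties depend on $G$ alone \cite{AR,Con,GHT}. They have combinatorial descriptions in the plane \cite{Laman,JJ}, and in every dimension for body-bar frameworks \cite{Tay,CJW} and body-hinge frameworks \cite{Tay2,Wh,JKT}. One of the few tools for general graphs in higher dimensions is due to Tanigawa.

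\begin{theorem}[\cite{T1}]\label{thm:T}
If $G$ and all its vertex-deleted subgraphs are rigid in $\R^d$, then $G$ is globally rigid in $\R^d$.
\end{theorem}

Building on \cite{KST}, Kaszanitzky, Kir\'aly and Schulze found a periodic version.

\begin{theorem}[\cite{KKS}]\label{thm:KKS}
Suppose that a generic $k$-periodic framework in $\R^d$ with a fixed lattice is rigid and stays rigid when any vertex orbit is deleted. If $k=d$, suppose also that its loopless quotient graph has rank $d$. Then it is globally rigid among the frameworks with that lattice.
\end{theorem}

They deduced a characterisation of the globally rigid body-bar frameworks with a fixed lattice. They asked whether Theorem~\ref{thm:KKS} holds for partially or fully flexible lattices and for point groups, and noted that for periodic body-hinge frameworks even rigidity had not been characterised. Since then, Dewar, Schulze, Tanigawa and Theran \cite{DSTT} have described generic global rigidity by stress matrices when $k=d$ and the lattice is fixed or fully flexible. For finite point groups, Cruickshank, Kir\'aly, Schulze and Tanigawa \cite{CKST} have extended Hendrickson's necessary condition \cite{Hen} and characterised the globally rigid body-bar frameworks.

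We answer the question of \cite{KKS} for all groups at once. A \emph{symmetry type} is a family of actions of a group $\Gamma$ on $\R^d$ by isometries, within which a framework may deform. Precise definitions are in Section~\ref{sec:pre}.

\begin{theorem}\label{thm:main}
Consider a generic vertex-redundantly rigid framework in $\R^d$ of a given symmetry type, with $\Gamma$ acting freely on its vertices.
\begin{itemize}
\item[(a)] Suppose that $d\geq2$, that the type does not contain the trivial action, and that there are at least $d+1$ vertex orbits. If the graph is connected after the edges inside vertex orbits are removed, then the framework is globally rigid.
\item[(b)] Suppose that the framework is $k$-periodic with at least two vertex orbits, and that the lattice is fixed, fully flexible, or subject to linear constraints on its Gram matrix. Then the framework is globally rigid if and only if its loopless quotient graph has rank $k$.
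\end{itemize}
\end{theorem}

Part (b) contains Theorem~\ref{thm:KKS}. In part (a) the bound $d+1$ cannot be lowered for any $d\geq3$, and freeness cannot be omitted (Examples~\ref{ex:size} and~\ref{ex:free}). Theorem~\ref{thm:exact} replaces the connectivity assumption by a necessary and sufficient condition. Corollary~\ref{cor:dom} needs redundancy and freeness only on a dominating set of vertex orbits.

As in \cite{JJS,KST,KKS}, we use that a redundant vertex is generic over the rest of the framework. However, we do not eliminate vertices inductively. Instead we vary the two ends of an edge simultaneously (Section~\ref{sec:edge}), and this argument does not depend on the group.

Section~\ref{sec:bb} extends the body-bar theorems of \cite{CJW,KKS,CKST} to flexible lattices and space groups, and determines the degrees of freedom of generic symmetric body-hinge frameworks. Section~\ref{sec:bh} treats the global rigidity of the latter.

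\section{Preliminaries}\label{sec:pre}

\subsection{$\Gamma$-labelled graphs and symmetric graphs}

Let $\Gamma$ be a finitely generated group. A \emph{$\Gamma$-labelled graph} $G=(V,E)$ is a finite directed multigraph, possibly with loops, whose edges carry labels from $\Gamma$. We write $e=(u,v,\gamma)$ for an edge from $u$ to $v$ with label $\gamma$, and $G^\circ$ for $G$ without its loops. The \emph{covering} $\tilde G$ has the vertices $\delta v$ and the edges $\{\delta u,\delta\gamma v\}$, where $\delta\in\Gamma$.

To allow non-free actions, one prescribes a finitely generated subgroup $\Sigma_v\leq\Gamma$ for each $v$, and identifies $\delta v$ with $\delta'v$ when $\delta\Sigma_v=\delta'\Sigma_v$. We call $v$ \emph{free} if $\Sigma_v$ is trivial. Non-free vertices are permitted in Sections~\ref{sub:fw}, \ref{sub:rig} and~\ref{sec:edge}, in Corollary~\ref{cor:dom} and in Example~\ref{ex:free}. Elsewhere all vertices are free.

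\emph{Switching} means choosing other orbit representatives in $\tilde G$. If $G$ is connected, we can switch so that a given spanning tree has identity labels. The labels then generate a subgroup $\Gamma_G$, and $\tilde G$ is connected if and only if $\Gamma_G=\Gamma$. For $\Gamma=\Z^k$, the \emph{rank} of $G$ is the rank of $\Gamma_G$.

\subsection{Symmetric bar-joint frameworks}\label{sub:fw}

Let $\Euc(d)$ be the isometry group of $\R^d$, and put $D=\binom{d+1}{2}$. The coordinates of a homomorphism $\tau:\Gamma\to\Euc(d)$ are the linear parts and translation parts of the images of a fixed finite generating set. A \emph{symmetry type} is a non-empty semialgebraic set $\T$ of such homomorphisms that is closed under conjugation by $\Euc(d)$. We call the following types \emph{standard}.
\begin{itemize}
\item A \emph{fixed group} is a single conjugacy class.
\item A \emph{flexible group} consists of all $\tau$ whose linear part is conjugate to a given $\theta:\Gamma\to O(d)$. For a space group, this allows every lattice deformation compatible with the point group.
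\item In a \emph{lattice type}, $\Gamma=\Z^k$ with $1\leq k\leq d$, and $\tau(\gamma)$ is the translation by $L(\gamma)$. Here $L:\Z^k\to\R^d$ ranges over the homomorphisms whose Gram matrix lies in a given real algebraic set, and we assume that those of rank $k$ are dense. The type is \emph{linear} if that set is an affine subspace. Fixed and fully flexible lattices are linear types, whereas lattices of fixed volume are in general not.
\end{itemize}
Standard types are real algebraic sets. For flexible groups this holds because orbits of a compact linear group are algebraic. For a fixed group, note that conjugation by translations changes the translation parts by the image of a matrix $J$ that depends polynomially on the linear part. The spectrum of $JJ^T$ is constant on the flexible group, so there the orthogonal projection onto $(\im J)^\perp$ is also polynomial. Hence a conjugacy class is the preimage of an $O(d)$-orbit under a polynomial map.

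A \emph{realisation} of $W\subseteq V$ is a pair $x=(\tau,p)$ with $\tau\in\T$ and $p:W\to\R^d$, such that $\tau(\Sigma_v)$ fixes $p(v)$ for all $v\in W$. The vertex $\delta v$ of the covering is placed at $\tau(\delta)p(v)$. We write $X_W$ for the set of realisations of $W$, and $x_U$ for the restriction of $x$ to $U\subseteq W$. Isometries act by $g\cdot(\tau,p)=(g\tau g^{-1},g\circ p)$, and realisations in the same orbit are \emph{congruent}. Two realisations of $V$ are \emph{equivalent} if they give the same value of
\[
f_G(\tau,p)=\big(\|p(u)-\tau(\gamma)p(v)\|^2\big)_{(u,v,\gamma)\in E}.
\]
The framework $(G,x)$ is \emph{globally rigid} if every realisation equivalent to $x$ is congruent to $x$, and \emph{rigid} if this holds in a neighbourhood of $x$. It is \emph{vertex-redundantly rigid}, or \emph{$2$-rigid}, if it is rigid and $(G-v,x_{V-v})$ is rigid for every $v\in V$. We omit $x$ when it is clear from the context.

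For a fixed group, every realisation is congruent to one with the prescribed $\tau$. Also, congruence is the same as equality of all distances in the covering if the covering affinely spans $\R^d$ or $\T$ is a lattice type. So these notions agree with those of \cite{KST,KKS,DSTT,CKST}.

Fix a countable real closed field $K\subset\R$ over which $\T$ is defined. For a tuple $z$ of reals, let $K\langle z\rangle$ be the field of reals algebraic over $K(z)$, and let $\td(z)$ be its transcendence degree over $K$. A tuple is \emph{generic over} a field if its coordinates are algebraically independent over that field. A realisation $x\in X_V$ is \emph{generic} if, after replacing it by a congruent copy, $\td(x)=\dim X_V$. We always work with such a copy. For a fixed $\tau$ defined over $K$, this covers every $p$ that is generic over $K$. If $x$ is generic and $v$ is free, then $X_V=X_{V-v}\times\R^d$, so $x_{V-v}$ is generic and $p(v)$ is generic over $K\langle x_{V-v}\rangle$.

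We use some standard facts \cite{BCR} about a non-empty semialgebraic set defined over a countable real closed field $F\subset\R$. It has a point over $F$, its isolated points are defined over $F$, and its dimension is the largest transcendence degree of its points over $F$.

\subsection{Characterisation of rigidity}\label{sub:rig}

A non-empty set $W\subseteq V$ is \emph{anchoring} if the realisations with finite stabiliser in $\Euc(d)$ are dense in $X_W$. A generic realisation of $W$ then has finite stabiliser. Adding a free vertex to an anchoring set keeps it anchoring.

\begin{lemma}\label{lem:anchor}
The set $W$ is anchoring in each of the following cases.
\begin{itemize}
\item[(a)] $W$ contains $d$ free vertices.
\item[(b)] $d\geq2$, no $\tau\in\T$ is trivial, and $W$ contains $d-1$ free vertices.
\item[(c)] $\T$ is a lattice type, all vertices are free, and $|W|\geq\max\{d-k,1\}$.
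\end{itemize}
\end{lemma}
\begin{proof}
In (a) and (c), for a dense set of realisations the stabiliser fixes a hyperplane pointwise. In (b), choose $\gamma$ with $\tau(\gamma)\neq\id$. Points are intersections of $(d-2)$-flats, so $\tau(\gamma)$ does not preserve all such flats. Hence almost every choice of $d-1$ points spans a $(d-2)$-flat $h$ with $\tau(\gamma)h\neq h$. An infinite stabiliser would contain all rotations about $h$. These would commute with $\tau(\gamma)$, forcing $\tau(\gamma)h=h$.
\end{proof}

For non-empty $W$ there is a polynomial map $\mu$ on $X_W$, with rational coefficients, whose fibres are the congruence classes. To obtain it, translate one vertex to the origin and take generators of the ring of $O(d)$-invariants. We include the squared edge lengths among its coordinates. If $F\supseteq K$ is real closed, then $\mu(y)$ is defined over $F$ if and only if some congruent copy of $y$ is.

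\begin{lemma}\label{lem:rank}
Let $V$ be anchoring and $x\in X_V$ generic. Then $(G,x)$ is rigid if and only if $\rank df_G|_x=\dim X_V-D$. In this case, for every $y$ equivalent to $x$, we have $\td(\mu(y))=\dim X_V-D$, and $y$ has a congruent copy defined over $K\langle x\rangle$.
\end{lemma}
\begin{proof}
Near $x$, the set $X_V$ is a manifold on which $f_G$ has constant rank $\td(f_G(x))$. So the fibre through $x$ is locally a manifold, and it contains the $D$-dimensional orbit of $x$. This gives the first assertion, as in \cite{AR}.

Let $X'\subseteq X_V$ be the dense set of realisations with finite stabiliser. The fibres of $\mu$ on $X'$ have dimension $D$, and $\mu(X_V)$ lies in the closure of $\mu(X')$. Hence $\td(\mu(y))\leq\dim X_V-D=\td(f_G(x))$. As $f_G(x)=f_G(y)$ is part of $\mu(y)$, equality holds and $\mu(y)$ is algebraic over $K(f_G(x))$.
\end{proof}

\subsection{Placements}

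Fix $\tau\in\T$, with $L$ of rank $k$ if $\T$ is a lattice type. A \emph{placement} of $G$ is a pair $(\tau',(g_v)_{v\in V})$ with $\tau'\in\T$ and $g_v\in\Euc(d)$. It is \emph{trivial} if all $g_v$ equal one isometry $g$ and $\tau'=g\tau g^{-1}$. The \emph{relative isometry} at an edge $e=(u,v,\gamma)$ is
\[
R_e=g_u^{-1}\,\tau'(\gamma)\,g_v\,\tau(\gamma)^{-1}.
\]
Replacing a placement by $(g\tau'g^{-1},(gg_v))$ does not change any $R_e$. If we put $g_{\delta v}=\tau'(\delta)g_v\tau(\delta)^{-1}$, then
\begin{equation}\label{eq:cover}
g_{\delta u}^{-1}\,g_{\delta\gamma v}=\tau(\delta)R_e\tau(\delta)^{-1}.
\end{equation}
We call $G$ \emph{cohesive} if every placement with $R_e=\id$ for all $e$ is trivial. We call $G$ \emph{full} if $\tilde G$ is connected, or if $\T$ is a lattice type and $G$ is connected of rank $k$.

\begin{lemma}\label{lem:coh}
Full graphs are cohesive, and for lattice types the converse holds. For a fixed group, a connected graph $G$ is cohesive if and only if $\tau(\Gamma_G)$ and $\tau(\Gamma)$ have the same centraliser in $\Euc(d)$.
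\end{lemma}
\begin{proof}
Let $G$ be connected, with identity labels on a spanning tree. Then all $R_e$ are the identity exactly when all $g_v$ equal some $g$ and $\tau'=g\tau g^{-1}$ on $\Gamma_G$. This proves the statement on fixed groups. It also shows that full graphs are cohesive, since a lattice is determined by its restriction to a subgroup of rank $k$.

For a lattice type, a disconnected graph is not cohesive, as one component can be translated. If $G$ is connected of rank less than $k$, take $\tau'=\tau$ and let every $g_v$ be the reflection in a hyperplane containing $L(\Gamma_G)$ but not $L(\Gamma)$.
\end{proof}

\section{Adjacent redundant vertices are moved by an isometry}\label{sec:edge}

We begin with a statement about a single bar.

\begin{lemma}\label{lem:two}
Let $F\subset\R$ be real closed and let $(a,b)\in\R^d\times\R^d$ be generic over $F$. Let $a',b'\in\R^d$ be algebraic over $F(a)$ and $F(b)$ respectively, with $\|a'-b'\|=\|a-b\|$. Then there is an isometry $g$ defined over $F$ with $a'=g(a)$ and $b'=g(b)$.
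\end{lemma}
\begin{proof}
The derivations $\partial/\partial a_i$ and $\partial/\partial b_j$ extend uniquely to the algebraic closure of $F(a,b)$, and a real element killed by all of them lies in $F$. Let $A=\partial a'/\partial a$ and $B=\partial b'/\partial b$. Applying $\partial^2/\partial a_i\partial b_j$ to $\|a'-b'\|^2=\|a-b\|^2$ gives $A^TB=I$. Thus $A=(B^T)^{-1}$ is killed by all the derivations, so $A$ and $B$ are defined over $F$. For the same reason, so are $a_0=a'-Aa$ and $b_0=b'-Bb$. By genericity,
\[
\|(Az+a_0)-(Bw+b_0)\|=\|z-w\|\qquad\text{for all }z,w\in\R^d.
\]
Taking $z=w$ shows that the two affine maps coincide. The identity then says that this map is an isometry.
\end{proof}

For the rest of this section, $x=(\tau,p)$ is generic and $y=(\tau',q)$ is equivalent to $x$. For a free vertex $u$, put $F_u=K\langle x_{V-u}\rangle$. We say that an isometry $g$ is \emph{attached} to $u$ if $q(u)=g(p(u))$ and $g^{-1}\cdot y_{V-u}$ is defined over $F_u$.

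\begin{lemma}\label{lem:star}
Let $g$ be attached to $u$. Then $\tau'(\gamma)q(w)=g(\tau(\gamma)p(w))$ for every neighbour $\gamma w$ of $u$ in $\tilde G$ with $w\neq u$. Moreover, every loop $(u,u,\gamma)$ satisfies
\begin{equation}\label{eq:loop}
\|z-g^{-1}\tau'(\gamma)g(z)\|=\|z-\tau(\gamma)z\|\qquad\text{for all }z\in\R^d.
\end{equation}
\end{lemma}
\begin{proof}
The points $g^{-1}(\tau'(\gamma)q(w))$ and $\tau(\gamma)p(w)$ are defined over $F_u$, and they are equidistant from $p(u)$, which is generic over $F_u$. So they coincide. Likewise, the square of \eqref{eq:loop} is a polynomial equation over $F_u$ that holds at $z=p(u)$.
\end{proof}

\begin{proposition}\label{prop:edge}
Let $(u,v,\gamma)$ be an edge between distinct free vertices. Suppose that $U=V\setminus\{u,v\}$ is anchoring and that $G-u$ and $G-v$ are rigid. Then there are unique isometries $g_u$ and $g_v$ attached to $u$ and $v$, and $g_u\tau(\gamma)=\tau'(\gamma)g_v$.
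\end{proposition}
\begin{proof}
Let $F=K\langle x_U\rangle$. The pair $(p(u),p(v))$ is generic over $F$, so $F_u\cap F_v=F$. By Lemma~\ref{lem:rank} applied to $G-u$, a congruent copy of $y_{V-u}$ is defined over $F_u$. Hence $\mu(y_U)$ is defined over $F_u$. In the same way it is defined over $F_v$, and therefore over $F$. The proposition is unaffected if we replace $y$ by a congruent copy, so we may assume that $y_U$ is defined over $F$.

Put $\varphi=f_{G-v}(x_{V-v})=f_{G-v}(y_{V-v})$. Since $G-v$ is rigid and $x_U$ has finite stabiliser, $p(u)$ is an isolated solution of $f_{G-v}(x_U,z)=\varphi$. So $p(u)$ is algebraic over $F(\varphi)$, and $F(\varphi)$ has transcendence degree $d$ over $F$. But $F(\varphi)\subseteq F(q(u))$. It follows that $q(u)$ is generic over $F$ and algebraic over $F(\varphi)\subseteq F(p(u))$. By symmetry, $q(v)$ is algebraic over $F(p(v))$.

Apply Lemma~\ref{lem:two} with $a=p(u)$, $b=\tau(\gamma)p(v)$, $a'=q(u)$ and $b'=\tau'(\gamma)q(v)$. With the resulting $g$, put $g_u=g$ and $g_v=\tau'(\gamma)^{-1}g\tau(\gamma)$. Both are defined over $F$, while $y_{V-u}$ and $y_{V-v}$ are defined over $F_u$ and $F_v$. So they are attached to $u$ and $v$.

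For uniqueness, we first show that $y_U$ has finite stabiliser. The map $z\mapsto f_{G-v}(y_U,z)$ is defined over $F$, and its value $\varphi$ at the generic point $q(u)$ has transcendence degree $d$. So its differential there is injective, and $q(u)$ is isolated in its fibre. The identity component of the stabiliser of $y_U$ preserves this fibre, and hence fixes $q(u)$. Its fixed set is an affine subspace defined over $F$ that contains a generic point. So this component is trivial and the stabiliser is finite.

Now let $g$ and $g'$ both be attached to $u$. Only finitely many isometries carry $g^{-1}\cdot y_{V-u}$ to $g'^{-1}\cdot y_{V-u}$, so they are all defined over $F_u$. One of them is $g'^{-1}g$, which fixes $p(u)$. As $p(u)$ is generic over $F_u$, we get $g=g'$. The same argument applies to $v$.
\end{proof}

\section{Global rigidity of $2$-rigid graphs}\label{sec:main}

Call a placement of $G$ \emph{admissible} if $R_e=\id$ for every non-loop edge $e$, and \eqref{eq:loop} holds with $g=g_u$ for every loop $(u,u,\gamma)$. This condition does not involve $p$.

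\begin{theorem}\label{thm:exact}
Let $x=(\tau,p)$ be a generic realisation of $G$, of any symmetry type. Suppose that $G^\circ$ has no isolated vertex, that $V\setminus\{u,v\}$ is anchoring for all distinct $u,v\in V$, and that $G-v$ is rigid for all $v\in V$. Then the realisations equivalent to $x$ are exactly the pairs $(\tau',q)$ with $q(v)=g_v(p(v))$, where $(\tau',(g_v))$ is an admissible placement.

Moreover, $(G,x)$ is globally rigid if and only if every admissible placement is trivial. In particular, it is globally rigid if $G^\circ$ is cohesive, and for loopless $G$ this condition is also necessary.
\end{theorem}
\begin{proof}
An admissible placement preserves all edge lengths. Conversely, let $(\tau',q)$ be equivalent to $x$. By Proposition~\ref{prop:edge}, every vertex $v$ has a unique attached isometry $g_v$, and $R_e=\id$ on all non-loop edges. Lemma~\ref{lem:star} gives the condition on loops. So the placement is admissible, and if it is trivial then $(\tau',q)$ is congruent to $x$.

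Suppose that there is a non-trivial admissible placement. Then there is one defined over $K\langle\tau\rangle$. Let $y$ be the realisation it gives, and note that $g_v$ is attached to $v$ for every $v$. If $y=g\cdot x$, then $g$ is also attached to every $v$. By uniqueness all $g_v$ equal $g$, and the placement is trivial, a contradiction.
\end{proof}

Theorem~\ref{thm:main}(a) now follows from Lemmas~\ref{lem:anchor}(b) and~\ref{lem:coh}. With $d+2$ vertex orbits, Lemma~\ref{lem:anchor}(a) makes its assumptions on $d$ and on the type unnecessary.

Redundancy is not needed at every vertex. For finite frameworks without symmetry, the next statement can also be derived from the vertex removal lemma of \cite{T1}.

\begin{corollary}\label{cor:dom}
Let $x$ be a generic realisation of $G$, where non-free vertices are allowed. Let $S$ be a set of free vertices such that $G^\circ[S]$ is cohesive and every vertex of $G$ has a neighbour in $S$ other than itself. Suppose that $V\setminus\{u,v\}$ is anchoring for all distinct $u,v\in S$, and that $G-v$ is rigid for all $v\in S$. Then $(G,x)$ is globally rigid.
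\end{corollary}
\begin{proof}
Let $(\tau',q)$ be equivalent to $x$. By Proposition~\ref{prop:edge} and cohesion, the same isometry $g$ is attached to all vertices of $S$, and $\tau'=g\tau g^{-1}$. Lemma~\ref{lem:star} then gives $q(w)=g(p(w))$ for every $w\in V$.
\end{proof}

We turn to periodic frameworks. The following theorem includes Theorem~\ref{thm:main}(b). Its case $|V|\leq d-k+1$ is a Gram matrix version of the argument in \cite[Section~3]{KKS}.

\begin{theorem}\label{thm:lattice}
Let $\T$ be a lattice type and let $(G,x)$ be generic and $2$-rigid, with $|V|\geq2$. Suppose that $\T$ is linear or that $|V|\geq\max\{d-k,1\}+2$. Then $(G,x)$ is globally rigid if and only if $G^\circ$ has rank $k$. For $k<d$ this rank condition always holds.
\end{theorem}
\begin{proof}
Rigidity implies that $G$ is connected. Switch so that a spanning tree has identity labels. Suppose that $G^\circ$ has rank less than $k$. Choose a vector $n$ over $K\langle L\rangle$ that is orthogonal to $L(\Gamma_{G^\circ})$ but not to some $L(\gamma)$. Reflecting $p$ in $n^\perp$ while keeping $L$ preserves all edge lengths. It changes $\langle p(u)-p(v),L(\gamma)\rangle$ for $u\neq v$, so $(G,x)$ is not globally rigid. If $k<d$, then $L(\Gamma_{G^\circ})^\perp$ contains a plane through $n$. Rotating $p$ in this plane changes the same inner product continuously, contrary to rigidity.

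Now let $G^\circ$ have rank $k$. If $|V|\geq\max\{d-k,1\}+2$, apply Theorem~\ref{thm:exact} with Lemmas~\ref{lem:anchor}(c) and~\ref{lem:coh}. Otherwise $\T$ is linear, and either $|V|\leq d-k+1$, or $k=d$ and $|V|=2$.

Suppose that $|V|\leq d-k+1$. We show that rigidity alone implies global rigidity, also when $|V|=1$. Fix $v_0\in V$. Let $M$ be the Gram matrix of the vectors $p(v)-p(v_0)$ for $v\neq v_0$, together with the $k$ generators of the lattice. It has order at most $d$ and determines $x$ up to congruence, and the squared edge lengths are linear in it. Let $M'$ come from an equivalent realisation. The matrices $(1-t)M+tM'$, $0\leq t\leq1$, are positive semidefinite, and their lattice blocks satisfy the constraints of $\T$. Taking square roots gives a continuous path of equivalent realisations in $\R^d$ starting at $x$. Rigidity forces $M'=M$.

Finally let $k=d$ and $V=\{u,v\}$. By the previous paragraph $G-v$ is globally rigid, so an equivalent realisation may be assumed to have lattice $L$. The edges $(u,v,\gamma)$ prescribe the distances from $p(u)-p(v)$ to the points $L(\gamma)$. These points affinely span $\R^d$ because $G^\circ$ has rank $d$. So $p(u)-p(v)$ is determined.
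\end{proof}

Two examples show that Theorem~\ref{thm:main}(a) is best possible.

\begin{example}\label{ex:size}
Let $d\geq3$, and let the fixed group $\{1,s\}$ act on $\R^{d-1}\times\R$ by $s(a,t)=(a,-t)$. Take the complete graph on $\{1,\dots,d\}$, with label $s$ on the edge $12$ and identity labels elsewhere. Add a loop with label $s$ at every vertex. The covering of $G^\circ$ is connected. For $p(i)=(a_i,t_i)$, the squared edge lengths are
\[
4t_i^2\qquad\text{and}\qquad\|a_i-a_j\|^2+(t_i-\varepsilon_{ij}t_j)^2,
\]
where $\varepsilon_{12}=-1$ and $\varepsilon_{ij}=1$ otherwise. Locally they determine the $t_i$, and then the distances $\|a_i-a_j\|$. The same holds in every induced subgraph, so generic realisations are $2$-rigid.

Let the $a_i$ form a simplex in $\R^{d-1}$ and let the $t_i$ be small. We can replace $t_1$ by $-t_1$ and restore all lengths by perturbing the simplex. This changes the congruence invariant $t_1t_2$. So $d$ vertex orbits do not suffice.

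If instead all $t_i$ are large and positive, changing some but not all of their signs would make some $\|a_i-a_j\|^2$ negative. The framework is then globally rigid. Thus global rigidity is not a generic property of this labelled graph.
\end{example}

\begin{example}\label{ex:free}
Let $\Z_2^2$ act on the plane by the reflections in the axes. Take at least two vertex orbits on each axis, each consisting of two opposite points joined by an edge. Join all vertices on one axis to all vertices on the other. The edge inside an orbit determines that orbit locally, so the framework is $2$-rigid. It is connected without these edges. Exchanging the two points of one orbit gives an equivalent realisation that is not congruent.
\end{example}

\section{Body-bar frameworks}\label{sec:bb}

Let $H=(V,E)$ be a $\Gamma$-labelled graph, whose vertices we call \emph{bodies}. Give every body $d+1$ \emph{core joints}, forming a complete graph with identity labels. A further joint is \emph{glued} to a body of $\tilde H$ if it is adjacent to all core joints of that body. We build two $\Gamma$-labelled graphs by adding the following for each edge $e=(u,v,\gamma)$.
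\begin{itemize}
\item In the \emph{body-bar graph}: a joint $a_e$ glued to $u$, a joint $b_e$ glued to $v$, and the edge $(a_e,b_e,\gamma)$.
\item In the \emph{body-hinge graph}, for $d\geq2$: $d-1$ joints glued to both $u$ and $\gamma v$. In a generic realisation they span a $(d-2)$-flat, the \emph{hinge} $h_e$.
\end{itemize}
Making the bodies complete graphs, as in \cite{KKS,JKT}, would not change the equivalent realisations.

Fix a generic realisation $x=(\tau,p)$ of one of these graphs. The core joints of a body affinely span $\R^d$. So the realisations equivalent to $x$ correspond to the placements of $H$ that are \emph{feasible} in the following sense. For a bar, $\|a-R_e(b)\|=\|a-b\|$, where $a=p(a_e)$ and $b=\tau(\gamma)p(b_e)$. For a hinge, $R_e$ fixes $h_e$ pointwise. The congruent realisations correspond to the trivial placements. In particular, cohesion of $H$ is necessary for global rigidity.

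Let $\ee$ be the $D$-dimensional space of infinitesimal isometries, regarded as vector fields. Let $T$ be the tangent space of the set of placements at the \emph{identity placement} $(\tau,(\id))$, and let $\rho_e:T\to\ee$ be the differential of $R_e$. For $F\subseteq E$ put
\[
m(F)=\dim\bigcap_{e\in F}\ker\rho_e-D.
\]
This counts the non-trivial infinitesimal motions when the edges of $F$ are welded and the others are removed. Differentiating the proof of Lemma~\ref{lem:coh} shows that $m(F)=0$ if $(V,F)$ is full. For a fixed lattice, each component $C$ of $(V,F)$ can be translated, or rotated about $L(\Gamma_C)$. So if $k_C$ is the rank of $C$, then
\begin{equation}\label{eq:m}
m(F)=\sum_C\left(d+\binom{d-k_C}{2}\right)-d-\binom{d-k}{2}.
\end{equation}

Put $w=1$ for bars and $w=D-1$ for hinges. For bars, counts of the following kind are due to Tanigawa \cite{T2}; see also \cite{BST}. For hinges, the result extends the theorem of Tay and Whiteley \cite{Tay2,Wh} to every symmetry type.

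\begin{theorem}\label{thm:local}
The space of infinitesimal motions of a generic body-bar or body-hinge framework, modulo the trivial ones, has dimension
\[
\max_{F\subseteq E}\big(m(F)-w|E\setminus F|\big).
\]
Hence the framework is rigid if and only if $w|E\setminus F|\geq m(F)$ for all $F\subseteq E$.
\end{theorem}
\begin{proof}
A bar imposes the equation $\lambda_e\circ\rho_e=0$ on $T$, where $\lambda_e(\xi)=\langle\xi(b),b-a\rangle$. Every minor of this system is linear in each $\lambda_e$ that occurs in it, and functionals of this form span $\ee^*$. So the rank is the same as for generic $\lambda_e\in\ee^*$. By Rado's theorem \cite{Lov}, generic vectors chosen one from each of the subspaces $A_e$ have rank $\min_F(|E\setminus F|+\dim\sum_{e\in F}A_e)$. For $A_e=\{\lambda\circ\rho_e:\lambda\in\ee^*\}$, the sum has dimension $\dim T-D-m(F)$. This gives the formula.

A hinge imposes $\rho_e(t)=\alpha_e\xi_e$, where $\xi_e$ is an infinitesimal rotation about $h_e$ and $\alpha_e\in\R$ is an extra unknown. The vector $\xi_e$ occurs in only one column of this system, and rotations about $(d-2)$-flats span $\ee$. So the rank is the same as for generic $\xi_e\in\ee$. Then $\rho_e(t)\in\R\xi_e$ amounts to $D-1$ generic linear conditions on $\rho_e(t)$. Apply the formula for bars with $D-1$ copies of each edge. The maximum is attained on a set containing all or none of the copies of each edge.

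The last assertion follows from Lemma~\ref{lem:rank}.
\end{proof}

Global rigidity will be governed by the strict count
\begin{equation}\label{eq:strict}
w|E\setminus F|>m(F)\qquad\text{for all $F\subseteq E$ with $m(F)>0$}.
\end{equation}
By Theorem~\ref{thm:local}, for $w=1$ this says that the body-bar framework is \emph{bar-redundantly rigid}: it is rigid and stays so when any bar orbit is deleted. For $w=D-1$ it says the same about the graph with $D-1$ copies of each edge of $H$.

To prove that \eqref{eq:strict} is necessary we need two lemmas. The first is Hendrickson's argument \cite{Hen} in a form that tolerates singularities.

\begin{lemma}\label{lem:curve}
Let $t$ be a polynomial function on a real algebraic set $Z$, with $Z\cap\{t\leq0\}$ compact. Suppose that $t(z_0)=0$, and that near $z_0$ the set $Z$ is a smooth arc with local coordinate $t$. Then $t$ has another zero on $Z$.
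\end{lemma}
\begin{proof}
The Zariski closure of the arc is a real algebraic curve $Z'\subseteq Z$. It has an even number of half-branches at every point \cite[Section~9.5]{BCR}. So $Z'\cap\{t\leq0\}$ is a finite topological graph in which $z_0$ has degree one and all points with $t<0$ have even degree. It has a second point of odd degree, and there $t=0$.
\end{proof}

Fix a body $v_0$. We call $H$ \emph{bounded} if every set of placements on which $g_{v_0}$ and all $R_e$ are bounded is itself bounded.

\begin{lemma}\label{lem:bdd}
$H$ is bounded if it is full, or if it is cohesive and $\T$ is standard, or if it is connected and $\T$ is a fixed lattice.
\end{lemma}
\begin{proof}
If $H$ is connected, then after switching \eqref{eq:cover} bounds every $g_v$, and $\tau'(\gamma)$ for each $\gamma\in\Gamma_H$. This settles the first and third cases, and by Lemma~\ref{lem:coh} also the second for lattice types.

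For a fixed or flexible group, apply an orthogonal map to the placement so that $\tau'$ has the same linear part $\theta$ as $\tau$, and their translation parts differ by a cocycle $c$. For a fixed group we can take $c$ to be a coboundary. In both cases $c$ ranges over a linear space. With $a_v=g_v(0)$, the values of the linear map
\[
(c,a)\mapsto\Big(a_{v_0},\ \big(c(\gamma)+\theta(\gamma)a_v-a_u\big)_{(u,v,\gamma)\in E}\Big)
\]
are bounded. An element of its kernel gives a placement by translations with all $R_e=\id$ and $g_{v_0}=\id$. So the map is injective by cohesion, and $(c,a)$ is bounded.
\end{proof}

\begin{theorem}\label{thm:bb}
Suppose that $\T$ is standard, or that $\T$ is algebraic and $\tilde H$ is connected. Then a generic body-bar framework is globally rigid if and only if it is bar-redundantly rigid and $H$ is cohesive. These conditions are sufficient for every symmetry type.
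\end{theorem}
\begin{proof}
Assume the two conditions and take a feasible placement. Deleting $a_e$ or $b_e$ leaves a rigid framework, and the core joints form an anchoring set. So Proposition~\ref{prop:edge} applies to the bar $(a_e,b_e,\gamma)$. By Lemma~\ref{lem:star}, the isometry attached to $a_e$ agrees with $g_u$ on the core joints of $u$, so it equals $g_u$. Similarly $g_v$ is attached to $b_e$. Hence $R_e=\id$ for all $e$, and the placement is trivial by cohesion.

Conversely, a globally rigid framework is rigid and has $H$ cohesive. Suppose that deleting the bar $e$ destroys rigidity. Let $Z$ be the set of placements with $g_{v_0}=\id$ that are feasible for $H-e$, and let $t$ be the change in the squared length of $e$. The edge function of $H-e$ has constant rank near a generic point. So near the identity placement, $Z$ is a smooth arc with local coordinate $t$. By Lemma~\ref{lem:bdd}, $Z\cap\{t\leq0\}$ is compact. Lemma~\ref{lem:curve} gives a second feasible placement of $H$ with $g_{v_0}=\id$. It is non-trivial, a contradiction.
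\end{proof}

By Lemma~\ref{lem:coh}, for every lattice type cohesion means that $H$ is connected of rank $k$. For a finite point group the conditions reduce to those of \cite{CKST}. Here cohesion forces $H$ to be connected, since the inversion in a fixed point can be applied to a single component.

\section{Body-hinge frameworks}\label{sec:bh}

In this section $d\geq3$ and $w=D-1$, and $x$ is a generic realisation of the body-hinge graph $G$ of $H$. Deleting a hinge joint relaxes more than one constraint, so Proposition~\ref{prop:edge} does not suffice, and we use stresses.

Let $\mathcal{A}$ be the $(d+1)$-dimensional space of affine functions on $\R^d$. Identify $\ee$ with $\Lambda^2\mathcal{A}$ by letting $\ell\wedge\ell'$ be the vector field $\ell\,\nabla\ell'-\ell'\,\nabla\ell$. Then $\ee^*$ consists of the skew forms on $\mathcal{A}$. If $h_e=\{\ell_{e1}=\ell_{e2}=0\}$, we can take $\xi_e=\ell_{e1}\wedge\ell_{e2}$. Put
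\[
\W=\Big\{\omega\in(\ee^*)^E:\sum_{e\in E}\omega_e\circ\rho_e=0\Big\}.
\]
A \emph{stress} is an element $\omega\in\W$ with $\omega_e(\xi_e)=0$ for all $e$. The projection $\W_e$ of $\W$ to the factor $e$ is the annihilator of $\rho_e\big(\bigcap_{e'\neq e}\ker\rho_{e'}\big)$. In particular, $\dim\W_e\geq D-m(E-e)$.

The next lemma adapts Connelly's tangent space argument \cite{Con}.

\begin{lemma}\label{lem:stress}
Suppose that the framework is rigid. Take a feasible placement, and let $B$ be the linear part of $R_e$. If $\ell\in\mathcal{A}$ vanishes on $h_e$ and $\nabla\ell\in\im(B-I)$, then $\omega_e(\ell,\cdot)=0$ for every stress $\omega$.
\end{lemma}
\begin{proof}
Let $y=(\tau',q)$ be the corresponding realisation. Its stabiliser is trivial, so by Lemma~\ref{lem:rank} we may choose it in its congruence class with $\td(y)=\td(x)$. Then $q$ is generic over $K\langle\tau'\rangle$. Let $Y$ be the smallest $K$-variety containing $f_G(x)=f_G(y)$. Its tangent space at this point is $\im df_G|_x$, and $f_G(\tau',\cdot)$ maps into $Y$. Hence for every velocity $\dot q$ there is a tangent vector $(\dot\tau,\dot p)$ at $x$ with
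\[
df_G|_x(\dot\tau,\dot p)=df_G|_y(0,\dot q).
\]

Let $\dot q$ be supported on the joints of the hinge $e=(u,v,\gamma)$. On the core joints of each body, $\dot p$ is then an infinitesimal isometry. These isometries and $\dot\tau$ define an element $t\in T$. Let $s,s'\in\ee$ be the resulting velocities of the bodies $u$ and $\gamma v$, so that $\rho_e(t)=s'-s$. Let $A$ be the linear part of $g_u$. Then $AB$ is the linear part of $g_{\gamma v}$. For a joint $z$ of the hinge, the edges from $z$ to the two cores give
\[
\dot p(z)=s(p(z))+A^{-1}\dot q(z)=s'(p(z))+(AB)^{-1}\dot q(z).
\]
So $\rho_e(t)$ takes the value $(I-B^{-1})A^{-1}\dot q(z)$ at $p(z)$. The same computation gives $\rho_{e'}(t)\in\R\xi_{e'}$ for $e'\neq e$.

For any $\ell'\in\mathcal{A}$, the values of $\ell\wedge\ell'$ on $h_e$ are multiples of $\nabla\ell$, and so lie in $\im(I-B^{-1})$. We can therefore choose $\dot q$ with $\rho_e(t)\in\ell\wedge\ell'+\R\xi_e$. Evaluating $\sum_{e'}\omega_{e'}\circ\rho_{e'}=0$ at $t$ gives $\omega_e(\ell,\ell')=0$.
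\end{proof}

\begin{lemma}\label{lem:refl}
Suppose that \eqref{eq:strict} holds. Then in every feasible placement each $R_e$ is the identity or a reflection. If $\W_e$ contains a form of rank at least $4$, then $R_e=\id$. This is the case if $m(E-e)<\binom d2$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:local} and \eqref{eq:strict}, the framework is rigid, and $H-e$ has at most $D-2$ degrees of freedom. So some non-zero $\omega_e\in\ee^*$ kills $\xi_e$ and the image under $\rho_e$ of all infinitesimal motions of $H-e$. By linear duality it extends to a stress. As this holds for every $e$, some stress is non-zero on all edges.

We now work over $\mathbb{C}$. Let $\W'\subset\W$ be the open set where all $\omega_e\neq0$, and let
\[
\mathcal{I}=\big\{(\omega,(\ell_{e1},\ell_{e2})_{e\in E}):\ \omega\in\W',\ \omega_e(\ell_{e1},\ell_{e2})=0\text{ for all }e\big\}.
\]
This variety is defined over $K\langle\tau\rangle$ by $|E|$ equations. Each fibre over $\W'$ is a product of $|E|$ irreducible quadric hypersurfaces. By dimension, every component of $\mathcal{I}$ dominates $\W'$ and contains the general fibre. So $\mathcal{I}$ is irreducible.

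Choose equations $(\ell_{e1},\ell_{e2})_e$ of the hinges that are jointly generic over $K\langle\tau\rangle$. By the first paragraph, this generic point is in the projection of $\mathcal{I}$. It is therefore in the projection of every non-empty open subset of $\mathcal{I}$ defined over $K\langle\tau\rangle$.

One such subset is given by $\omega_e(\ell_{e1},\cdot)\neq0$. By Lemma~\ref{lem:stress}, which extends linearly to complex stresses, $\im(B-I)$ is not the whole normal plane of $h_e$. So $R_e$ is not a non-trivial rotation. If $\W_e$ contains a form of rank at least $4$, then the subset on which $\omega_e(\ell_{e1},\cdot)$ and $\omega_e(\ell_{e2},\cdot)$ are independent is non-empty as well. Lemma~\ref{lem:stress} then gives $B=I$.

Finally, a linear space of skew forms of rank at most $2$ is a linear space in the Grassmannian of lines in projective $d$-space. Such lines pass through one point or lie in one plane, so the space has dimension at most $\max\{d,3\}=d$. If $m(E-e)<\binom d2$, then $\dim\W_e>d$.
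\end{proof}

If the framework is rigid but \eqref{eq:strict} fails, then there is a set $F\subsetneq E$ with $m(F)=(D-1)|E\setminus F|$. We call such a set \emph{tight}.

\begin{lemma}\label{lem:tight}
Suppose that $\T$ is algebraic, the framework is rigid, and $F$ is tight. If $H-e$ is bounded for some $e\notin F$, then the framework is not globally rigid.
\end{lemma}
\begin{proof}
Near the identity placement, the feasible placements of $H-e$ with $g_{v_0}=\id$ form a manifold. By Theorem~\ref{thm:local} its dimension is at least $D-1$. Restricting $R_e$ to $h_e$ maps it to the $(D-1)$-dimensional manifold of isometric embeddings of $h_e$ in $\R^d$. By rigidity the differential is injective, so this map is a local diffeomorphism.

Fix a unit vector $n$. Let $Z$ consist of the feasible placements of $H-e$ with $g_{v_0}=\id$ such that, for some $t\in\R$, we have $R_e(z)=z+tn$ for all $z\in h_e$. This is a compact algebraic set. Near the identity placement it is an arc with local coordinate $t$. Apply Lemma~\ref{lem:curve}.
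\end{proof}

\begin{theorem}\label{thm:bh}
Let $d\geq3$, let $\T$ be algebraic, and suppose that $H$ and all the graphs $H-e$ are full. Then a generic body-hinge framework is globally rigid if and only if \eqref{eq:strict} holds.
\end{theorem}
\begin{proof}
We have $m(E-e)=0$ for all $e$, so sufficiency follows from Lemmas~\ref{lem:refl} and~\ref{lem:coh}. Necessity follows from Lemmas~\ref{lem:bdd} and~\ref{lem:tight}.
\end{proof}

For trivial $\Gamma$, rigidity forces every $H-e$ to be connected, and we recover the theorem of Jord\'an, Kir\'aly and Tanigawa \cite{JKT} for $d\geq3$. For fixed lattices we can remove the assumption on $H-e$, at the price of a new condition on bridges. For $X\subseteq V$, let $\partial X$ be the set of edges with exactly one end in $X$.

\begin{theorem}\label{thm:bhfixed}
Let $d\geq3$. A generic $k$-periodic body-hinge framework with a fixed lattice is globally rigid if and only if
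\begin{itemize}
\item[(i)] $H$ is connected and has rank $k$;
\item[(ii)] the count \eqref{eq:strict} holds, with $m$ given by \eqref{eq:m};
\item[(iii)] $(d-2)|\partial X|+\rank H[X]\geq d$ for every non-empty $X\subsetneq V$ such that $H[X]$ is connected and all edges of $\partial X$ are bridges of $H$.
\end{itemize}
\end{theorem}
\begin{proof}
Condition (i) is cohesion, so it is necessary and we assume it. Switch so that a spanning tree has identity labels. We only need to consider placements with $\tau'=\tau$. For a connected subgraph $C$ obtained as a component after deleting bridges, let $P_C$ be the span of $L(\Gamma_C)$, and let $O_C$ be the group of orthogonal maps fixing $P_C$ pointwise. A placement has $R_e=\id$ on all edges of $C$ exactly when $g_v$ is constant on $C$, with linear part $A_C\in O_C$.

\emph{Necessity of (iii).} If $X$ violates (iii), some $n\neq0$ is orthogonal to $P_{H[X]}$ and to all hinges in $\partial X$. Reflect the bodies of $X$ in $n^\perp$. This moves each hinge in $\partial X$ by a translation, which we apply to all bodies beyond that bridge. The resulting placement is feasible and non-trivial.

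\emph{Necessity of (ii).} Suppose that the framework is globally rigid and that $F$ is tight. By Lemmas~\ref{lem:bdd} and~\ref{lem:tight}, all edges of $E_0=E\setminus F$ are bridges. So they join the components $C$ of $(V,F)$ in a tree. Consider the closed manifold $N=O_H\backslash\prod_CO_C$, where $O_H$ acts by simultaneous left multiplication. Let $\mathrm{St}$ be the connected manifold of orthonormal $(d-2)$-frames in $\R^d$. By \eqref{eq:m},
\[
\dim N=m(F)-d|E_0|=\left(\binom d2-1\right)|E_0|=\dim\mathrm{St}^{E_0}>0.
\]
Hence $P_{C_0}\neq\R^d$ for some component $C_0$. Orient the tree away from $C_0$. For $e\in E_0$ directed from $C$ to $C'$, let $\beta_e$ be a frame parallel to $h_e$. Define $\Phi:N\to\mathrm{St}^{E_0}$ by $\Phi_e=A_{C'}^{-1}A_C\beta_e$.

Every point of $\Phi^{-1}(\beta)$ extends to a feasible placement, by choosing translations along the tree. The same holds infinitesimally. By global rigidity and Lemma~\ref{lem:rank}, the class of the identity is the only point of $\Phi^{-1}(\beta)$, and it is a regular point. So $\Phi$ has odd mod $2$ degree.

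The degree does not change if we move the frames $\beta_e$. Choose $n\neq0$ orthogonal to $P_{C_0}$, and move the frames of all edges at $C_0$ into $n^\perp$. Let $\sigma$ be the reflection in $n^\perp$. The new map is invariant under the fixed-point-free involution $A_{C_0}\mapsto A_{C_0}\sigma$ of $N$. So its degree is even, a contradiction.

\emph{Sufficiency.} Take a feasible placement. By cohesion it is enough to show that every $R_e$ is the identity. If $e$ is not a bridge, then $H-e$ is connected of rank at least $k-1$. So $m(E-e)\leq d-k<\binom d2$ by \eqref{eq:m}, and Lemma~\ref{lem:refl} applies.

Let $d\geq4$ and let $e$ be a bridge with sides $C_1,C_2$. By (iii), each $P_{C_i}$ contains a plane. Whether these two planes meet in dimension $0$, $1$ or $2$, there are independent vectors $a,b,a',b'$ such that each of $\{a,b\}$ and $\{a',b'\}$ contains a vector of $P_{C_1}$ and a vector of $P_{C_2}$, possibly the same one. Write $A_\xi$ for the linear part of $\xi\in\ee$. The functional
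\[
\xi\mapsto\langle A_\xi a,b\rangle+\langle A_\xi a',b'\rangle
\]
is a form of rank $4$. It vanishes whenever $A_\xi$ kills $P_{C_1}$ or $P_{C_2}$, so it belongs to $\W_e$. Lemma~\ref{lem:refl} applies again.

Let $d=3$, and suppose that $E_1=\{e:R_e\neq\id\}$ is non-empty. Its edges are bridges, and each of these $R_e$ is a reflection. They join the components $C$ of $H-E_1$ in a tree, and $\deg C+\rank C\geq3$ by (iii). Root the tree at a leaf. The root has rank at least $2$, so its $A_C$ is defined over $K\langle L\rangle$.

For any other $C$, consider the transcendence degree of $A_C$ over the field generated by $K\langle L\rangle$ and the matrix of its parent. It is at most $2$, as the two matrices differ by a reflection. It is at most $1$ if $\rank C=1$, and it is $0$ if $\rank C\geq2$. In every case it is at most $\deg C-1$. Summing over the non-root components, all the $A_C$ together have transcendence degree at most $|E_1|-1$ over $K\langle L\rangle$.

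The direction of each hinge in $E_1$ is parallel to a mirror determined by the $A_C$, which leaves one parameter. So these directions have transcendence degree at most $2|E_1|-1$. But they are $|E_1|$ generic points of the projective plane, a contradiction.
\end{proof}

Condition (iii) does not follow from (i) and (ii). For $d=3$ and $k=2$, join a body with a loop labelled $(1,0)$ to a body with loops labelled $(1,0)$ and $(0,1)$ by a single hinge. Then (i) and (ii) hold, but (iii) fails. For $d=2$, body-hinge frameworks with a fixed lattice are covered by the planar theorem of \cite{KST}.

\section{Concluding remarks}

Theorem~\ref{thm:exact} reduces the global rigidity of a sufficiently large $2$-rigid graph to a condition on its labels and on $\tau$. In particular, for a fixed group it is a generic property of such graphs, although Example~\ref{ex:size} shows that it is not one in general.

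For body-hinge frameworks our answer is complete for rigidity, and for global rigidity with a fixed lattice. For other symmetry types we have not characterised global rigidity when $d=2$, or when some $H-e$ is not full. In the latter case Lemma~\ref{lem:refl} shows that, under \eqref{eq:strict}, one only has to decide which hinges can reflect. Our proofs use that different hinges are independently generic, so they do not apply to the symmetric molecular frameworks proposed in \cite{KKS}.

\end{document}
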